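# Finite-frequency correlations in biased quantum impurity problems from their DC response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tunneling between fractional quantum Hall edges at voltage $V$, and the dissipative two-state problem with bias $\epsilon=gV$, at $T=0$ and $0<g<1/2$. To all orders in the impurity coupling, we show that for $\omega<gV$ the emission noise is determined by the DC current–voltage curve, and the dynamical susceptibility by the static one. Each is given by one matrix element of the exponential of a conserved charge. Every term of the low frequency expansions is therefore a universal differential polynomial in the DC response. For general $g$ and coupling, the noise was known up to its $|\omega|$ term. We obtain the $\omega^2$ and $|\omega|^3$ terms in closed form.

## 1. Introduction.

Integrability gives the DC current and noise of a biased impurity in a Luttinger liquid [1,2], but their frequency dependence is much harder to reach. Lesage and Saleur [3] approached it with dressed form-factors. They found the leading low frequency response of the biased two-state problem, which obeys Shiba's relation, and proposed an amplitude for the $|\omega|$ term of the tunneling noise. Chamon and Freed [4] then showed, to all orders in the coupling, that this amplitude is instead the square of the differential conductance.

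A sequel to [3] proposed an $\omega^3$ term for the two-state response, using the dressed reflection phase and free-fermion form-factors [5]. Higher Shiba relations have been tied to inelastic photon scattering [6], and form-factor expansions are available at zero bias [7,8]. At finite voltage, the noise spectrum is known at the free-fermion points and in the lowest orders of tunneling [9–11]. To our knowledge, no term beyond $|\omega|$ has been found for general $g$ and coupling. In this paper we determine all of them.

We use the interaction picture, with $\hbar=e=1$. Let $\varphi(t)$ be the boundary value of the free boson, and $\mathcal V_\pm=\,:\!e^{\pm i\varphi}\!:$, with $\langle\mathcal V_+(t)\mathcal V_-(0)\rangle=(it+0)^{-2g}$. For the Hall problem,

$$H_B=\lambda\left[e^{-i\theta(t)}\mathcal V_++e^{i\theta(t)}\mathcal V_-\right],\qquad \dot\theta=\epsilon=gV>0. \tag{1.1}$$

For the two-state (anisotropic Kondo) problem, with bias $\epsilon S_z/2$ and $S_z=\pm1$,

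$$H_B=\lambda\left[S_+e^{-i\theta(t)}\mathcal V_++S_-e^{i\theta(t)}\mathcal V_-\right],\qquad \dot\theta=-\epsilon. \tag{1.2}$$

Throughout, $m=1-g$, $\kappa=4\pi g$ and $D=\epsilon\,\partial_\epsilon$.

Let $I_t$ be the tunneling current and $I$ its mean. Its differential conductance, in units of $g/2\pi$, is $R=2\pi\,dI/d\epsilon$. The emission noise ($\omega>0$) and the symmetrized noise are

$$S_e(\omega)=\int dt\,e^{-i\omega t}\langle\delta I_t(t)\,\delta I_t(0)\rangle,\qquad S_t(\omega)=\int dt\,e^{i\omega t}\langle\{\delta I_t(t),\delta I_t(0)\}\rangle .$$

In the two-state problem we set $N=(1+S_z)/2$ and

$$\chi(\omega)=i\int_0^\infty dt\,e^{i\omega t}\langle[N(t),N(0)]\rangle,\qquad \chi_0=-\partial_\epsilon\langle N\rangle .$$

The susceptibilities of [3] are $2/\pi$ times these.

Our main result is that, for $0<\omega<\epsilon$,

$$\boxed{S_e(\omega)=\frac{gI}{2m}+\frac{g}{16\pi m^2\omega}\,\langle\psi|\,e^{K[-4mR/\epsilon]}-1\,|\psi\rangle}\tag{1.3}$$

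$$\boxed{1+i\kappa\omega\,\chi(\omega)=\langle1|\,e^{K[i\kappa\chi_0]}\,|1\rangle}\tag{1.4}$$

Here $|1\rangle$ and $|2\rangle$ are explicit one- and two-boson states of energy $\omega$, and

$$|\psi\rangle=(\epsilon+m\omega)|1\rangle+\omega\sqrt{g/6}\,|2\rangle .$$

The free-boson operator $K[\rho]$ is linear in the function $\rho(\epsilon)$. It is constructed by a recursion that involves only $g$.

It follows that, for every $k\ge1$, the coefficient of $\omega^k$ in $S_e$ is $V^{1-k}$ times a polynomial in $R,DR,D^2R,\dots$, whose coefficients depend only on $g$. The expansion begins

$$S_e(\omega)=\frac{g}{2m}(I-DI)-\frac{g}{2\pi}R(1-R)\,\omega+s_2\,\omega^2+s_3\,\omega^3+O(\omega^4),\tag{1.5}$$

where

$$s_2=-\frac{1}{24\pi V}\Big[8mR(1-R)(1-2R)-2m\,DR+\frac gm\,D^2R\Big],\tag{1.6}$$

$$s_3=-\frac{1}{12\pi gV^2}\Big[(1-2R)\,\Phi[R]-g\,(DR)^2\Big],\tag{1.7}$$

$$\Phi[R]=2m^2\big[R(1-R)(1-2R)-DR\big]+g\,(D^2R-DR).$$

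We derive these formulas for $0<g<1/2$, which includes the Laughlin fractions $1/3,1/5,\dots$, as identities between complete power series in $\lambda$. No form-factors are assumed. The series for each coefficient of $\omega^k$ converges at weak coupling, and we continue it explicitly to all $\lambda$. Using this continuation at strong coupling assumes, as usual, that the physical coefficient is analytic in $\lambda>0$.

In section 2 we factorize the evolution operator and extract commuting charges from it. Section 3 gives their low energy form. The two-state problem is treated in section 4 and the noise in section 5. The adiabatic limit is discussed in the appendix.

## 2. The evolution operator and its commuting charges.

### 2.1. Factorization

Set $j=-\dot\varphi$, $v=\dot\theta+j$ and $p=e^{2\pi ig}$. The free field satisfies $\langle j(t)j(0)\rangle=2g\int_0^\infty d\nu\,\nu e^{-i\nu t}$ and

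$$[v(t),v(t')]=i\kappa\,\delta'(t-t'),\qquad [v(t),\mathcal V_\pm(t')]=\mp\kappa\,\delta(t-t')\,\mathcal V_\pm(t').\tag{2.1}$$

Define

$$x=-i\lambda e^{-i\theta}\mathcal V_+,\qquad y=-i\lambda e^{i\theta}\mathcal V_-,\qquad X(t)=\int_{-\infty}^tx\,dt' .$$

We assign charge $+1$ to $x$ and $-1$ to $y$. If $W$ has charge $Q$ and is built from vertex operators at times earlier than $t$, the exchange relations give

$$Wx(t)=p^{-Q}x(t)W,\qquad Wy(t)=p^{Q}y(t)W.\tag{2.2}$$

For $g<1/2$ products of vertex operators are locally integrable, so no contact terms arise.

The coupling is switched on and off adiabatically. We will often use the following *selection rule*. A term of charge $Q$, integrated over all times, changes the free-boson energy $H_0\ge0$ by $Q\dot\theta$. An additional factor $e^{-i\omega t}$ adds $\omega$ to this change.

Introduce three operators, equal to $1$ at $t=-\infty$, by

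$$\dot E_+=xE_+,\qquad \dot E_-=yE_-,\qquad \dot A_z=z(1-p)\,yX\,A_z .\tag{2.3}$$

The evolution operator of (1.1) is then

$$U=E_+A_1E_- .\tag{2.4}$$

To see this, let $E^{(n)}$ be the term of order $n$ in $E_+$. Time ordering with (2.2) gives $E^{(n-1)}X=(1+p^{-1}+\dots+p^{1-n})E^{(n)}$. Order by order, it follows that $E_+\,y\,[1+(1-p)X]=yE_+$. Since $A_1$ is neutral, it commutes with $y(t)$. The derivative of the right side of (2.4) is therefore $(x+y)E_+A_1E_-$, as required.

For (1.2), the amplitudes out of the lower spin state are

$$U_{\downarrow\downarrow}=A_{pw}^{-1}A_w,\qquad U_{\uparrow\downarrow}=A_{pw}^{-1}XA_w,\qquad w=(1-p)^{-2}.\tag{2.5}$$

Indeed, (2.3) and $Xy=p\,yX$ give $\dot U_{\downarrow\downarrow}=yU_{\uparrow\downarrow}$ and $\dot U_{\uparrow\downarrow}=xU_{\downarrow\downarrow}$.

### 2.2. Commutativity

Define $Z$, of charge $+1$, by $\dot Z=(1-p)^2yX^2$ and $Z(-\infty)=0$. By (2.2) the derivative of $XZ-pZX$ vanishes, so $XZ=pZX$. With $B=(1-p)yX$, we then have $[B,X]=\dot Z$ and $[B,Z]=0$.

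Consequently $\Delta=A_zX-(X+zZ)A_z$ obeys $\dot\Delta=zB\Delta$, and is zero. Hence

$$\frac{d}{dt}(A_zA_{z'})=(1-p)\,y\,\big[(z+z')X+zz'Z\big]A_zA_{z'} .$$

This equation is symmetric in $z$ and $z'$, so $[A_z,A_{z'}]=0$. From now on $U$, $E_\pm$ and $A_z$ are taken at $t=+\infty$. We can write

$$A_z=\exp\Big(-i\sum_{n\ge1}\frac{z^n}{n}h_n\Big),\qquad [h_n,h_{n'}]=0,\tag{2.6}$$

with $h_n$ of order $\lambda^{2n}$.

The underlying algebra is known. The $h_n$ are real-time versions of the nonlocal charges of Bazhanov, Lukyanov and Zamolodchikov [12], and (2.4) is a form of the Khoroshkin–Tolstoy factorization [13].

### 2.3. The charges below threshold

Let $O_\pm(t)$ be the Heisenberg operators of the two terms in (1.1), and write $O_\pm[\xi]=\int\xi O_\pm dt$. Under the variation $\delta y=\xi y$, $\delta x=0$, the factor $E_+$ is unchanged, so

$$O_-[\xi]=iU^{-1}\delta U=iE_-^{-1}(A_1^{-1}\delta A_1)E_-+iE_-^{-1}\delta E_- .\tag{2.7}$$

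Thus $O_-$ has only components of charge $Q\le0$. Taking $\xi=1$, we see that the neutral component of $\int O_-dt$ is $\sum_nh_n$.

Now expand $O_-(t_1)$ in nested commutators, with charges $e_1=-1,e_2,\dots$ at times $t_1>t_2>\dots$. Put $Q_k=e_1+\dots+e_k$. As is familiar from the real-time Coulomb gas [14], the $k$-th commutator gives a factor $2ie_{k+1}\sin\pi gQ_k$, which vanishes if $Q_k=0$. Therefore

$$h_n=(-\lambda^2)^n\sum_{\{e\}}\prod_{k=1}^{2n-1}2\sin(\pi g|Q_k|)\int_{t_1>\dots>t_{2n}}\!\!d^{2n}t\,\prod_{a<b}(t_a-t_b)^{2ge_ae_b}:\!\exp\Big(i\sum_k|Q_k|\int_{t_{k+1}}^{t_k}\!v\,dt\Big)\!: \tag{2.8}$$

The sum is over sequences with $Q_{2n}=0$ and $Q_k<0$ for $k<2n$. The analogous formula in the $q$-shuffle algebra is due to Terwilliger [15].

Expand (2.8) in Fourier modes of $j$. The gap $\tau_k=t_k-t_{k+1}$ enters with the phase $(|Q_k|\dot\theta-\Omega_k)\tau_k$, where $\Omega_k$ is a partial sum of boson frequencies. Between states of energy less than $\epsilon$ we have $|\Omega_k|<\epsilon$, so all these phases have the same sign.

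We may then rotate all gaps together, $\tau_k\to i\tau_k\,{\rm sgn}\,\dot\theta$, and the integrals converge exponentially. The resulting kernels are analytic in the frequencies. They equal the constant phase $(i\,{\rm sgn}\,\dot\theta)^{2nm-1}$ times a real function. They are also even under reversal of all frequencies, by the substitution $(t_a,e_a)\to(-t_{2n+1-a},-e_{2n+1-a})$.

Below the threshold $\epsilon$, each $h_n$ is therefore a constant phase times a Hermitian operator. Changing the sign of $\dot\theta$ changes this phase and sends $j\to-j$.

The terms of $h_n$ that are constant or linear in $j$ drop out of the quantities we need (see the appendix), and we omit them from the operators. What remains conserves $H_0$ and annihilates the vacuum $|0\rangle$.

## 3. The charges at low energy.

### 3.1. Gradient expansion

By analyticity and evenness, any linear combination $h$ of the charges has an expansion

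$$h=\int dt:\!f(v)+P_2+P_4+\dots\!:\,,\qquad P_2=F(v)\,\dot v^2,$$

where $P_d$ contains $d$ time derivatives. We now show that $f$ determines all the other terms. The idea of rebuilding commuting Hamiltonians from their dispersionless limit comes from [16].

The first charge is explicit:

$$h_1\propto\int dt\int_0^\infty\frac{d\tau}{\tau^{2g}}:\!e^{i\int_{t-\tau/2}^{t+\tau/2}v}\!:\;=\int dt:\!k(v)+\frac{k''''(v)}{24}\dot v^2+\dots\!:\,,\qquad k\propto|v|^{2g-1}.$$

In a commutator, an $l$-fold Wick contraction adds $2l-1$ derivatives. Through three derivatives,

$$\Big[\int\!:\!a\!:\,,\int\!:\!b\!:\Big]=i\kappa\int dt:\!\frac{\delta a}{\delta v}\,\partial_t\frac{\delta b}{\delta v}-\frac g6\,a_{vv}\,\partial_t^3b_{vv}+\dots\!:$$

After integration by parts, the terms with three derivatives in $[h,h_1]=0$ read

$$\int dt\Big[k'''F-\frac{f'''k''''}{24}+\frac{g}{12}\big(f'''k''''-k'''f''''\big)\Big]\dot v^3=0 .$$

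The bracket must vanish. Since $k''''/k'''=(2g-4)/v$,

$$F=\frac{g}{12}f''''-\frac{(1-2g)(2-g)}{12\,v}f''' .\tag{3.1}$$

For general $d$, put $\mathcal E_d=\delta\!\int\! P_d/\delta v$. The terms with $d+1$ derivatives equate $\int\mathcal E_d\,\partial_tk'(v)$ to an expression linear in $f'',P_2,\dots,P_{d-2}$ and their derivatives. The variational derivative of $\int\mathcal E_d\,\partial_tk'$ is $\mathcal D\mathcal E_d$, where $\mathcal D$ is the derivation with $\mathcal Dv=0$ and

$$\mathcal Dv^{(l)}=\partial_t^{l+1}k'(v)-k''v^{(l+1)}=c_l\,k'''\,\dot v\,v^{(l)}+\text{products of lower derivatives}.$$

Here $c_1=1$, and $c_l=l+1$ for $l\ge2$.

Order the monomials in $\dot v,\ddot v,\dots$ lexicographically, highest derivative first. Then $\mathcal D$ multiplies each monomial by a positive integer times $k'''\dot v$, up to lower monomials. The equation for $\mathcal E_d$ is triangular, and back-substitution gives its unique solution.

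By induction, every coefficient of $P_d$ is a linear differential operator applied to $f''$. These operators are real, involve only powers of $v$, and depend on no parameter except $g$. The Taylor series in turn determines the analytic kernels of section 2.3.

Below threshold, $h$ is thus fixed by the function $\rho=\kappa f''$, and we write $h=K[\rho]$. These operators commute, and

$$K[\rho]^\dagger=K[\bar\rho].\tag{3.2}$$

### 3.2. Matrix elements

We work at fixed energy $\omega<\epsilon$, with norms taken per unit time. Define normalized states by

$$\int dt\,e^{-i\omega t}j\,|0\rangle=\sqrt{\kappa\omega}\,|1\rangle,\qquad \int dt\,e^{-i\omega t}\,\tfrac12:\!j^2\!:|0\rangle=\sqrt{\kappa\omega}\;\omega\sqrt{g/6}\,|2\rangle .$$

A term of $K$ with $l$ fields and $d$ derivatives scales as $\omega^{l+d-1}$. The lowest one is $\rho H_0$. Thus

$$K=\omega\rho+K_2+K_3+\dots,\qquad K_r\propto\omega^r .$$

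Because $d$ is even, $K_r$ changes the parity of the boson number exactly when $r$ is even. From $[K,j]=-i\kappa\,\partial_t(\delta K/\delta v)$ and (3.1), we get

$$K_2|1\rangle=\sqrt{g/6}\,\rho'\omega^2|2\rangle,\qquad \langle1|K_3|1\rangle=q[\rho]\,\omega^3,$$

$$q[\rho]=2\kappa F=\frac g6\rho''-\frac{(1-2g)(2-g)}{6\epsilon}\rho' .$$

Exponentiating gives

$$\begin{aligned}\langle1|e^K|1\rangle&=e^{\omega\rho}\big[1+q\,\omega^3+\tfrac{g}{12}\rho'^2\omega^4+O(\omega^5)\big],\\ \langle1|e^K|2\rangle=\langle2|e^K|1\rangle&=e^{\omega\rho}\big[\sqrt{g/6}\,\rho'\omega^2+O(\omega^4)\big],\\ \langle2|e^K|2\rangle&=e^{\omega\rho}\big[1+O(\omega^3)\big].\end{aligned}\tag{3.3}$$

Any higher order involves finitely many $K_r$, and the frequency integrals are integrals of polynomials over simplices. It is therefore a polynomial in $\rho$, its derivatives and $\epsilon^{\pm1}$. With dimensional analysis, this gives the polynomial structure announced in the introduction.

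## 4. The response function in the two-state problem.

The equilibrium state is reached by switching on $\lambda$ from $|0,\downarrow\rangle$. By the selection rule, $U_{\uparrow\downarrow}$ annihilates all states of energy less than $\epsilon$. On these states the evolution reduces to $U_{\downarrow\downarrow}$, which by (2.5) and (2.6) equals $e^{K[\rho]}$ for some $\rho$.

From (2.1),

$$U^{-1}v(t)\,U=v(t)-\kappa\dot N(t).\tag{4.1}$$

Take the matrix element between $\langle0,\downarrow|$ and $|1,\downarrow\rangle$. The left side gives $\langle0|j(t)|1\rangle\langle1|e^K|1\rangle$.

Since $H_B$ depends only on $\theta-\varphi$, the term of $N(t)$ linear in $j$ is given by the linear response to $\delta\dot\theta=-\delta\epsilon$. The right side is therefore $[1+i\kappa\omega\chi(\omega)]\langle0|j(t)|1\rangle$.

Letting $\omega\to0$ identifies $\rho=i\kappa\chi_0$. The change $j\to-j$, due to $\dot\theta<0$, does not affect $\langle1|e^K|1\rangle$. This proves (1.4).

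Using (3.3), we obtain

$${\rm Re}\,\chi=\chi_0+\Big(q[\chi_0]-\frac{\kappa^2\chi_0^3}{6}\Big)\omega^2+O(\omega^4),\tag{4.2}$$

$${\rm Im}\,\chi=\frac{\kappa}{2}\chi_0^2\,\omega+\kappa\Big(\chi_0\,q[\chi_0]+\frac{g}{12}(\partial_\epsilon\chi_0)^2-\frac{\kappa^2\chi_0^4}{24}\Big)\omega^3+O(\omega^5).\tag{4.3}$$

The first term of (4.3) is the Shiba relation of [3]. All further terms follow from the Bethe ansatz expression for $\chi_0$ given there. We have not compared (4.3) term by term with the proposal of [5].

As a check, take $g\to0$. The spin is then isolated, with splitting $\Omega=\sqrt{\epsilon^2+4\lambda^2}$ and $\chi_0=2\lambda^2/\Omega^3$. We find $q[\chi_0]=\chi_0/\Omega^2$, in agreement with $\chi=\chi_0/(1-\omega^2/\Omega^2)$.

## 5. The AC noise for tunneling between Hall edges.

### 5.1. The emission spectrum

The current is $I_t=ig(O_--O_+)$, and the analogue of (4.1) is $U^{-1}vU=v-4\pi I_t$. Define

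$$G=i\kappa\,\partial_\epsilon\langle O_-\rangle=R+iM,\qquad M=2\pi g\,\partial_\epsilon\langle H_B\rangle .$$

We first express $A_1$ through $G$. Let $f$ be the density of $\sum h_n/n$. The density of $h_n$ scales as $\epsilon^{1-2nm}$, and $\langle O_-\rangle$ is the density of $\sum h_n$. Hence $\langle O_-\rangle=(f-\epsilon f')/2m$, and

$$A_1^{-1}=e^{K[-2mG/\epsilon]} .\tag{5.1}$$

Let $\xi=e^{-i\omega t}$, understood as a wave packet with frequencies in $(0,\epsilon)$. By (2.7) and the selection rule, $O_-[\bar\xi]$ annihilates the vacuum. Therefore

$$S_e(\omega)=g^2\,\big\|O_+[\bar\xi]\,|0\rangle\big\|^2 .\tag{5.2}$$

To evaluate this norm we use the stress tensor for which $x$ is a screening current [17]:

$$L=\frac1\kappa\int dt\,\Big(\frac12\,\xi:\!v^2\!:+\,im\,\dot\xi\,v\Big).$$

Since $\mathcal V_\pm$ has dimension $g$, (2.1) gives

$$i[L,x]=\partial_t(\xi x),\qquad i[L,y]=\partial_t(\xi y)-2m\,\dot\xi\,y .\tag{5.3}$$

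The total derivatives describe a reparametrization of time, which leaves ordered integrals unchanged. So $L$ commutes with $E_+$, and by (2.7)

$$L_{\rm out}\equiv U^{-1}LU=L+2m\,O_-[\dot\xi].\tag{5.4}$$

As $L^\dagger|0\rangle=0$, equations (5.2) and (5.4) give

$$\frac{4m^2\omega^2}{g^2}S_e=\|L_{\rm out}^\dagger|0\rangle\|^2=\|L_{\rm out}|0\rangle\|^2-\big\langle U^{-1}[L^\dagger,L]\,U\big\rangle .\tag{5.5}$$

The commutator is local:

$$[L^\dagger,L]=\frac1\kappa\int dt\,\big(\omega:\!v^2\!:+\,2m\omega^2v\big)+\text{c-number}.$$

Equation (5.4) holds for any test function. Its steady-state average shows that $\langle:\!v^2\!:\rangle$ is the same before and after scattering, whereas $\langle v\rangle$ decreases by $4\pi I$. Per unit time, then,

$$\big\langle U^{-1}[L^\dagger,L]\,U\big\rangle=\|L|0\rangle\|^2-\frac{2m\omega^2I}{g}.\tag{5.6}$$

For the first term of (5.5), insert (2.4). The factor $E_+$ commutes with $L$, and $E_-$ acts as the identity below threshold. Hence

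$$L_{\rm out}|0\rangle=A_1^{-1}LA_1|0\rangle=e^{K[-2mG/\epsilon]}\,L|0\rangle,\qquad L|0\rangle=\sqrt{\omega/\kappa}\,|\psi\rangle .\tag{5.7}$$

By (3.2) and commutativity, $M$ cancels in the norm:

$$\|L_{\rm out}|0\rangle\|^2=\frac\omega\kappa\,\langle\psi|e^{K[-4mR/\epsilon]}|\psi\rangle .$$

Substituting this and (5.6) into (5.5) proves (1.3).

### 5.2. Low frequency behaviour

Using $(1-2g)(2-g)=2m^2-g$, set

$$b=\epsilon\,q[\rho]+\frac g6\rho'=\frac g6(\epsilon\rho)''-\frac{m^2}{3}\rho' .$$

Equations (3.3) then give

$$\begin{aligned}\langle\psi|e^K-1|\psi\rangle={}&(\epsilon+m\omega)^2(e^{\omega\rho}-1)+\omega^3\Big[\epsilon b+\frac g6(\epsilon\rho)'\Big]\\&+\omega^4\Big[(2m+\epsilon\rho)\,b+\frac{g}{12}\big((\epsilon\rho)'\big)^2\Big]+O(\omega^5).\end{aligned}$$

In (1.3) we have $\epsilon\rho=-4mR$, so

$$b=-\frac{2m}{3\epsilon^2}\big[g(D^2R-DR)+2m^2(R-DR)\big].$$

Collecting powers of $\omega$ yields (1.5)–(1.7).

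For the symmetrized noise we also need $Y(\omega)$, the linear response of $i\kappa\langle O_-\rangle$ to $\delta\epsilon\propto e^{-i\omega t}$. As in section 4, it is read from the one-boson component of $O_-[\xi]|0\rangle$. Equations (5.4), (5.7) and (3.3) give

$$Y(-\omega)=\frac{\langle1|1-e^{K[-2mG/\epsilon]}|\psi\rangle}{2m\omega}=G+\frac{m\omega}{\epsilon}G(1-G)+\frac{\omega^2}{6\epsilon^2}\Phi[G]+O(\omega^3).$$

Kubo's formula for the current commutator, which holds in any steady state, gives

$$S_t(\omega)=2S_e(|\omega|)+\frac{g|\omega|}{2\pi}\,{\rm Re}\,\big[Y(\omega)+Y(-\omega)\big].$$

Since ${\rm Re}\,\Phi[G]=\Phi[R]+6m^2M^2(1-2R)$, we find

$$\begin{aligned}S_t(\omega)={}&\frac gm(I-DI)+\frac g\pi R^2|\omega|+2s_2\,\omega^2\\&+\frac{|\omega|^3}{6\pi gV^2}\Big[2R\,\Phi[R]+g(DR)^2+6m^2M^2(1-2R)\Big]+O(\omega^4).\end{aligned}\tag{5.8}$$

These results become explicit with the known DC current [1],

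$$I=\frac{\epsilon}{2\pi}\sum_{n\ge1}(-1)^{n+1}\frac{\Gamma(\frac32)\,\Gamma(1+ng)}{n!\,\Gamma(\frac32-nm)}\,\zeta^n,\qquad \zeta=\Big(\frac{2\pi\lambda}{\Gamma(g)}\Big)^2\Big(\frac\epsilon2\Big)^{-2m},$$

where the golden rule fixes the normalization of $\zeta$.

By section 2.3, the $n$-th term of $G$ is a real multiple of $e^{-i\pi ng}$. It is therefore fixed by its real part, using continuity in $g$ when $\cos\pi ng=0$. The reflection formula and the beta integral give

$$\begin{aligned}R+iM&=-\sum_{n\ge1}\frac{\Gamma(1+ng)\,\Gamma(\frac12+nm)}{\sqrt\pi\,n!}\,(\zeta e^{-i\pi g})^n\\&=1-\frac12\int_0^1\frac{du}{\sqrt{1-u}}\,\Big[1-\zeta e^{-i\pi g}u^g(1-u)^m\Big]^{-3/2}.\end{aligned}\tag{5.9}$$

The series converges for $\zeta<g^{-g}m^{-m}$, and the integral is analytic for all $\zeta>0$.

### 5.3. Comparison with known results

The constant term of (5.8) is the shot noise relation of [2]. The $|\omega|$ term is that of Chamon and Freed [4], so our derivation supports their amplitude rather than the one in [3]. The new terms can be tested in three limits.

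At weak coupling, $R\propto\epsilon^{-2m}$. To first order in $R$, (1.5)–(1.7) reduce to the Taylor expansion of $gI(\epsilon-\omega)$. This is the golden rule spectrum for quasiparticle tunneling.

At strong coupling, $1-R\propto\epsilon^{2m/g}$. To first order in $1-R$, they reduce to the expansion of $I_T(V-\omega)$, where $I_T(V)=gV/2\pi-I$. This is the golden rule spectrum for electron tunneling, and it tests the continuation outside the disc of convergence. More generally, $s_2/g$ and $s_3/g$ are invariant under the duality $g\to1/g$, $R\to1-R$, $\epsilon\to\epsilon/g$.

At $g\to1/2$ the full formula (1.3) can be tested. Here $R(\epsilon)=\Gamma_0^2/(\Gamma_0^2+\epsilon^2)$ with $\Gamma_0=4\pi\lambda^2$, and $K[\rho]$ is a fermion bilinear. On a particle at $E$ and a hole at $E-\omega$, its eigenvalue is $\int_{E-\omega}^E\rho$. The state $|1\rangle$ is uniform over $\epsilon<E<\epsilon+\omega$, and $|\psi\rangle$ carries the extra amplitude $E$. Equation (1.3) becomes

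$$S_e=\frac I2-\frac{1}{8\pi\omega}\int_{\epsilon-\omega}^{\epsilon}(2E+\omega)R(E)\,dE=\frac1{16\pi}\int_{\omega-\epsilon}^{\epsilon}\frac{\Gamma_0^2\,(2E-\omega)^2\,dE}{(E^2+\Gamma_0^2)\big((E-\omega)^2+\Gamma_0^2\big)} .$$

This is the spectrum given by the free-fermion scattering solution [9,10], at every coupling.

## 6. Conclusions.

Below $\omega=gV$, the emission noise and the two-state response are governed by a single family of commuting charges. Their dispersionless densities are DC observables, and commutativity fixes everything else. Thus (1.6) and (1.7) predict the curvature and cubic term of the noise spectrum from a measured current–voltage curve, with $g$ as the only parameter.

Our argument stops at $\omega=gV$, where $E_-$ begins to act. It does not decide whether the threshold singularities proposed in [3] survive resummation in $\lambda$.

## Appendix A. The adiabatic limit.

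We take $\lambda(t)=\lambda s(\eta t)$, where $s$ is real and rapidly decreasing, $s(0)=1$, and the Fourier transform of $s$ is supported in $[-1,1]$. The limit $\eta\to0$ is taken at each order in $\lambda$.

The identities (2.4)–(2.7) are exact for every $\eta$. At order $\lambda^k$ the selection rule holds up to an energy $k\eta$, so the terms it excludes vanish exactly for small $\eta$. The switching frequencies enter the partial sums $\Omega_k$ of section 2.3. The kernels are analytic in them, and their limits are obtained by setting them to zero.

The charges enter only through expressions $A^{-1}CA|0\rangle$ and their adjoints. Here $A=e^{-ih}$ is an exponential of the charges, and $C$ is a smeared polynomial in $v$ carrying frequency $\omega<\epsilon$. At each order this is a finite sum of nested commutators, with intermediate energies at most $\omega+O(\eta)$.

The constant term of $h$ drops out of these commutators. Its linear term has a slowly varying coefficient and shifts $v$ by $O(\eta)$. A term with $l\ge2$ fields, acting on the vacuum, has norm $O(\eta^{l-1})$. Hence $A^{-1}CA|0\rangle\to e^{ih}C|0\rangle$, with $h$ reduced as in section 2.3. This is the step used in section 4 and in (5.7).

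Finally, during switching the first relation in (5.3) acquires a term $-\xi(\dot\lambda/\lambda)x$. We cancel it by including a factor $s(\eta t)$ in $\xi$ and adding $(i/\kappa)\int\xi(\dot\lambda/\lambda)v\,dt$ to $L$. Then $[L,E_+]=0$ exactly, and the test function in (5.4) changes by $O(\eta)$.

This change is harmless, because $\|O_\pm[\xi]|0\rangle\|$ stays bounded for test functions with frequencies in $(-\epsilon,\epsilon)$. For $O_-$, only the neutral component contributes, and its kernels converge by the rotation of section 2.3. For $O_+[\bar\xi]$, the squared norm differs from that for $O_-[\xi]$ by the average of a commutator. This average is a linear response of $\langle O_\pm\rangle$, given by the same neutral kernels.
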